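\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Tubes}{\mathcal{T}}
\newcommand{\vecU}{\mathbf{U}}
\newcommand{\lie}{\mathfrak}

\begin{document}
\title[Spectral multipliers via the energy method]{A short proof of the Martini--M\"uller multiplier theorem on $2$-step stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a homogeneous sublaplacian on a $2$-step stratified group with Lie algebra $\lie{g}$ and topological dimension $d$. Martini and M\"uller proved that a Mihlin--H\"ormander condition of order $s>d/2$ on $F$ makes $F(L)$ of weak type $(1,1)$ and $L^p$-bounded for $1<p<\infty$, if $\dim[\lie{g},\lie{g}]\le 2$ or $d\le 7$. We derive this theorem from the energy inequality for the wave equation, with no formula for the kernels and no distinction of cases. The argument works whenever $\dim[\lie{g},\lie{g}]\le 3$.
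\end{abstract}

\maketitle

\section{Introduction}

Consider a $2$-step stratified group $G$, with Lie algebra $\lie{g}=\lie{g}_1\oplus\lie{g}_2$, where $[\lie{g}_1,\lie{g}_1]=\lie{g}_2\neq\{0\}$ is central. Write $d_j=\dim\lie{g}_j$, so that $d=d_1+d_2$ and $Q=d_1+2d_2$ are the topological and homogeneous dimensions. Any basis $X_1,\dots,X_{d_1}$ of $\lie{g}_1$, viewed as a system of left-invariant vector fields, gives a homogeneous sublaplacian $L=-\sum_j X_j^2$. We study the operators $F(L)$ for Borel functions $F$ such that
\begin{equation}\label{eq:mh}
\sup_{t>0}\|F(t\cdot)\,\chi\|_{W_2^s}<\infty .
\end{equation}
Here $0\neq\chi\in C_c^\infty((0,\infty))$ is fixed, and $W_2^s$ is the $L^2$ Sobolev space of order $s$. The starting point of the subject is the following result.

\begin{thm}[Christ \cite{Ch}, Mauceri and Meda \cite{MaMe}]
Condition \eqref{eq:mh} with $s>Q/2$ implies that $F(L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.
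\end{thm}

M\"uller and Stein \cite{MS} and Hebisch \cite{He} found that $Q$ can be replaced by $d$ on Heisenberg and related groups. After further examples \cite{MMfree,MaHR}, Martini and M\"uller \cite[Theorem 2]{MM} obtained the same improvement for all groups with $d_2\le2$ or $d\le7$. The order $d/2$ can never be lowered \cite{MMgafa}, and a recent preprint of Yang \cite{Ya} exhibits $2$-step examples where a higher order is needed. Our purpose is to give a short proof of the theorem of \cite{MM}, in the following form.

\begin{thm}\label{thm:main}
Assume that $d_2\le 3$. Then condition \eqref{eq:mh} with $s>d/2$ implies that $F(L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$. In particular, this holds if $d_2\le2$ or $d\le7$.
\end{thm}

The last sentence follows from $d_2\le\binom{d_1}{2}$: if $d_2\ge4$, then $d_1\ge4$ and $d\ge8$.

Let $\Kern_F$ denote the convolution kernel of $F(\sqrt L)$, and let $|\cdot|_G$ be a homogeneous norm on $G$. As usual, the theorem comes from an $L^1$-estimate.

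\begin{prp}\label{prp:l1}
Assume that $d_2\le3$ and $s>d/2$. There are $\delta,C>0$ such that, for all $F\in W_2^s$ supported in $[1/2,2]$,
\[
\|(1+|\cdot|_G)^\delta\,\Kern_F\|_1\le C\|F\|_{W_2^s}.
\]
\end{prp}

The bracket of $\lie{g}$ is encoded by skewsymmetric matrices $J_\mu$, depending linearly on the central frequency $\mu\in\lie{g}_2^*$. The proof in \cite{MM} differentiates a Laguerre expansion of the kernel repeatedly in $\mu$, and so has to control the singularities of the eigenvalues and eigenprojections of $J_\mu$. For $d_2=2$ this is done with Puiseux series. For $d\le7$ it relies on a classification of Lie algebras, on several earlier multiplier theorems, and on a separate construction for one exceptional group.

None of this is needed below. Suppose that the multiplier is a superposition of waves $\cos(t\lambda)$ with $|t|\le R$. We cut the $\mu$-space into radial tubes of width $1/R$, in the same way for all groups. If $\eta$ is a point of a tube, the corresponding wave is concentrated where $|J_\eta x|\lesssim1$, with $x$ the variable of the first layer. In that region the central coordinates, once corrected by quadratic forms in $x$, have small horizontal gradients. The energy inequality then limits how fast the wave can spread in the central directions. This speed is bounded by first derivatives of resolvents of $J_\eta$, and its average over the tubes is controlled because a bounded rational function of given degree has bounded variation. The Cauchy--Schwarz inequality on each piece finishes the proof. Apart from basic spectral theory, we quote only Hulanicki's theorem on Schwartz kernels and the Calder\'on--Zygmund theorem; both hold on every stratified group.

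Several ingredients have earlier sources. The scheme of decomposing in $\mu$, giving each piece its own weight on the two layers, and summing in $L^1$ is that of \cite{MM}. Decompositions of the central frequency into caps also appear in Niedorf's work \cite{Ni}. The control of $J_\mu x$ goes back to Hebisch and Zienkiewicz \cite{He,HZ}; see also \cite[\S3]{Ma}. The averaging over dilations in Lemma~\ref{lem:l2}(iii) is found in \cite[Lemma 2.2]{Ya}. Lemma~\ref{lem:m}(i) plays the role that estimates for derivatives of algebraic functions have in \cite[\S4]{MMgafa}, and the use of wave propagation to localise kernels is classical \cite{CGT}. What we add is the energy argument of \S\ref{s:waves} and the resolvent construction that feeds it. The range $d_2\le3$ is larger than that of \cite{MM}, but we claim no priority for the extension: the note \cite{MMwave} mentions a very recent preprint of Mao and Zhang on multipliers on $2$-step groups, which we have not seen.

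In \S\ref{s:calculus} we collect three $L^2$ facts, and in \S\ref{s:resolvents} we prove a lemma on matrices. The waves are localised in \S\ref{s:waves}. Up to that point $G$ is an arbitrary $2$-step group. The hypothesis $d_2\le3$ enters in \S\ref{s:conclusion}, where Proposition~\ref{prp:l1} and Theorem~\ref{thm:main} are proved.

\section{Functional calculus and $L^2$-estimates}\label{s:calculus}

In exponential coordinates, $G=\R^{d_1}_x\times\R^{d_2}_u$ with Lebesgue measure and product
\[
(x,u)(x',u')=(x+x',u+u'+[x,x']/2),
\]
and the $X_j$ correspond to the standard basis of $\R^{d_1}$. We take $|(x,u)|_G=|x|+|u|^{1/2}$. For $\mu\in\R^{d_2}$, the matrix $J_\mu=\sum_l\mu_lJ_l$ is defined by $\langle J_\mu x,x'\rangle=\mu\cdot[x,x']$. The map $\mu\mapsto J_\mu$ is injective, so $\|J_\mu\|\sim|\mu|$. The fields $X_j$ and their right-invariant counterparts $Y_j$ are
\begin{equation}\label{eq:fields}
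X_j=\partial_{x_j}+\frac12\sum_l(J_lx)_j\,\partial_{u_l},\qquad
Y_j=\partial_{x_j}-\frac12\sum_l(J_lx)_j\,\partial_{u_l}.
\end{equation}
Put $\nabla=(X_1,\dots,X_{d_1})$, $\vecU=-i\partial_u$ and $f^\mu(x)=\int f(x,u)e^{-i\mu\cdot u}\,du$. The operator $\zeta(\vecU)$ multiplies $f^\mu$ by $\zeta(\mu)$. It commutes with $\nabla$ and with functions of $L$, because central translations do.

Our convention for kernels is $F(\sqrt L)f=f*\Kern_F$. Hulanicki's theorem \cite{Hu} says that \emph{$\Kern_F$ belongs to the Schwartz class $\mathcal S(G)$ if $F\in C_c^\infty((0,\infty))$}. By the closed graph theorem, the map $F\mapsto\Kern_F$ is continuous between these spaces.

For a compact set $T\subseteq\R^{d_2}$, let $\widetilde T=\{\mu/r:\mu\in T,\ 1\le r\le4\}$.

\begin{lem}\label{lem:l2}
There is a constant $\kappa\in\{1,2,4,\dots\}$ such that, for all bounded Borel functions $F$ supported in $[1/4,4]$:
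\begin{itemize}
\item[(i)] $\Kern_F^\mu=0$ for almost all $\mu$ with $|\mu|>\kappa$;
\item[(ii)] for all integers $k\ge0$,
\[
\iint|J_\mu x|^{2k}\bigl(|\Kern_F^\mu(x)|^2+|(\nabla\Kern_F)^\mu(x)|^2\bigr)\,dx\,d\mu\lesssim_k\|F\|_\infty^2;
\]
\item[(iii)] $\|\mathbf 1_T(\vecU)\Kern_F\|_2\lesssim|\widetilde T|^{1/2}\|F\|_2$ for all compact sets $T\subseteq\R^{d_2}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\psi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/8,4]$, and set $h=\Kern_\psi\in\mathcal S(G)$. Then $\Kern_F=F(\sqrt L)h$, so $\|\Kern_F\|_2\lesssim\|F\|_\infty$. Also $\Kern_F=h*\Kern_F=h*\Kern_F*h$.

(i) Each $\partial_{u_l}$ is a linear combination of the $[X_i,X_j]$. Integration by parts gives $|\langle\partial_{u_l}f,f\rangle|\lesssim\|\nabla f\|_2^2=\langle Lf,f\rangle$. Hence $|\mu|\lesssim\lambda^2$ at every point $(\lambda,\mu)$ of the joint spectrum of $\sqrt L$ and $\vecU$.

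(ii) By \eqref{eq:fields}, the operator $X_j-Y_j$ multiplies $f^\mu(x)$ by $i(J_\mu x)_j$. The $X_i$ commute with the $Y_j$. So, by Plancherel's theorem in $u$, it suffices to bound $\|DD'\Kern_F\|_2$, where $D$ is a product of $X_i$'s and $D'$ is a product of $Y_j$'s. Since $DD'\Kern_F=(D'h)*\Kern_F*(Dh)$, Young's inequality does this.

(iii) Let $1\le r\le2$. By homogeneity of $L$, we have $\Kern_{F(r\cdot)}^\mu(x)=r^{-d_1}\Kern_F^{r^2\mu}(x/r)$. As $r^{-2}T\subseteq\widetilde T$ and $\psi=1$ on the support of $F(r\cdot)$, it follows that
\[
\|\mathbf 1_T(\vecU)\Kern_F\|_2^2\lesssim\|\mathbf 1_{\widetilde T}(\vecU)\Kern_{F(r\cdot)}\|_2^2=\|F(r\sqrt L)\,\mathbf 1_{\widetilde T}(\vecU)h\|_2^2 .
\]
Integrate over $r\in[1,2]$, and note that $\int_1^2|F(r\lambda)|^2\,dr\le8\|F\|_2^2$ for all $\lambda\ge0$. The spectral theorem bounds the result by $8\|F\|_2^2\,\|\mathbf 1_{\widetilde T}(\vecU)h\|_2^2$. Finally, $\|\mathbf 1_{\widetilde T}(\vecU)h\|_2^2\lesssim|\widetilde T|$, because $\|h^\mu\|_2$ is bounded in $\mu$.
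\end{proof}

\section{Resolvents of skewsymmetric matrices}\label{s:resolvents}

From now on $R\in\{1,2,4,\dots\}$ is a parameter, and all implicit constants are independent of it. Set $N_\mu=R^{-1}+J_\mu$. Since $J_\mu$ is skewsymmetric, with $\pm i\|J_\mu\|$ among its eigenvalues,
\begin{equation}\label{eq:N}
|N_\mu x|^2=R^{-2}|x|^2+|J_\mu x|^2,\qquad \det N_\mu\gtrsim R^{2-d_1}|\mu|^2 .
\end{equation}
For $\epsilon>0$, the matrix $\epsilon(\epsilon+J_\mu)^{-1}$ has norm at most $1$. Its derivatives
\begin{equation}\label{eq:D}
D_{l,\epsilon}(\mu)=\partial_{\mu_l}\bigl[\epsilon(\epsilon+J_\mu)^{-1}\bigr]=-\epsilon(\epsilon+J_\mu)^{-1}J_l(\epsilon+J_\mu)^{-1}
\end{equation}
therefore have norm $O(1/\epsilon)$. With $E=\{1/R,2/R,4/R,\dots\}$, define
\[
m(\mu)=1+\sum_{l=1}^{d_2}\sum_{\epsilon\in E}\|D_{l,\epsilon}(\mu)\| .
\]
The function $m$ is continuous, and $1\le m\lesssim R$.

\begin{lem}\label{lem:m}
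The following statements hold.
\begin{itemize}
\item[(i)] If $0<\rho\le\kappa$, then $\int_{|\mu|\le2\rho}m(\mu)\,d\mu\lesssim\rho^{d_2-1}\log(2R)$.
\item[(ii)] For all $\mu$ and $l$ there is a real matrix $B$ such that
\[
B-B^*=J_l,\qquad |Bx|\lesssim m(\mu)\,|N_\mu x|\quad\text{for all }x\in\R^{d_1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) As a function of $\mu_l$ alone, an entry of $\epsilon(\epsilon+J_\mu)^{-1}$ takes values in $[-1,1]$ and is a quotient of polynomials of degree at most $d_1$. So $\R$ splits into at most $2d_1+1$ intervals on which this entry is monotone. Hence $\int_\R\|D_{l,\epsilon}(\mu)\|\,d\mu_l\lesssim1$, uniformly in $\epsilon$ and in the other coordinates of $\mu$. Each of the $O(\log(2R))$ terms of $m$ with $\epsilon\le1$ thus contributes $O(\rho^{d_2-1})$ to the integral. The other terms add up to a bounded function.

(ii) Take an orthonormal basis $v_1,\dots,v_{d_1}$ of eigenvectors of $N_\mu^*N_\mu$, ordered so that the numbers $a_j=|N_\mu v_j|\ge1/R$ are nondecreasing. Let $B$ be the upper triangular part of $J_l$ in this basis:
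\[
Bv_j=\sum_{i<j}\langle J_lv_j,v_i\rangle\,v_i .
\]
Then $B-B^*=J_l$. Given $i<j$, choose $\epsilon\in E$ with $a_j\le\epsilon<2a_j$. Both $|J_\mu v_i|$ and $|J_\mu v_j|$ are at most $\epsilon$, so \eqref{eq:D} gives
\[
|\langle J_lv_j,v_i\rangle|=\epsilon^{-1}\bigl|\langle D_{l,\epsilon}(\mu)(\epsilon+J_\mu)v_j,(\epsilon-J_\mu)v_i\rangle\bigr|\le4\epsilon\,m(\mu)\le8a_j\,m(\mu).
\]
Thus $|Bv_j|\lesssim a_j\,m(\mu)$. Since $|N_\mu x|^2=\sum_ja_j^2\langle x,v_j\rangle^2$, the estimate follows.
\end{proof}

\section{Waves with central frequency in a tube}\label{s:waves}

Let $\rho$ run over $E\cap[1/R,\kappa]$. For $\rho>1/R$, let $\Tubes_\rho$ be the family of tubes
\[
T=\bigl\{\mu:\rho/2\le|\mu|\le2\rho,\ \bigl|\mu/|\mu|-\omega\bigr|\le2/(\rho R)\bigr\},
\]
where $\omega$ runs over a maximal $1/(\rho R)$-separated subset of the unit sphere of $\R^{d_2}$. The family $\Tubes_{1/R}$ consists of the single ball $\{|\mu|\le2/R\}$, which we also call a tube. Each family has bounded overlap, and
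\begin{equation}\label{eq:tubes}
\#\Tubes_\rho\lesssim(\rho R)^{d_2-1},\qquad |T|\sim|\widetilde T|\sim\rho R^{1-d_2}\quad(T\in\Tubes_\rho).
\end{equation}
Multiplying a dyadic radial partition of unity by the usual angular ones (see \cite[\S IX.4]{St}), we obtain smooth functions $\zeta_T$, supported in $T$, such that
\begin{equation}\label{eq:partition}
\sum_\rho\sum_{T\in\Tubes_\rho}\zeta_T(\mu)=1\quad\text{for }|\mu|\le\kappa,\qquad\|\partial^\alpha\zeta_T\|_\infty\lesssim_\alpha R^{|\alpha|}.
\end{equation}
If $\mu$ and $\eta$ lie in the same tube, then $|\eta-r\mu|\le8/R$ for some $r\in[0,4]$. Therefore
\begin{equation}\label{eq:freeze}
|N_\eta x|\lesssim|J_\mu x|+|x|/R\qquad(\mu,\eta\in T).
\end{equation}

Fix a smooth function $\phi$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. The next result is the heart of the proof.

\begin{prp}\label{prp:wave}
Let $T$ be a tube, let $\eta\in T$, and set
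\[
W(x,u)=1+|N_\eta x|+\frac{|\eta\cdot u|}{R}+\frac{|u|}{R\,m(\eta)}.
\]
Then, for all integers $k\ge1$, uniformly in $T$, $\eta$ and $t\in[0,R]$,
\[
\|W^k\cos(t\sqrt L)\,\zeta_T(\vecU)\Kern_\phi\|_2\lesssim_k1 .
\]
\end{prp}

\begin{proof}
Put $f=\zeta_T(\vecU)\Kern_\phi$, $F_t(\lambda)=\phi(\lambda)\sin(t\lambda)/\lambda$ and $w(t)=\zeta_T(\vecU)\Kern_{F_t}$. Then $w$ is a smooth function of $t$ with values in $\mathcal S(G)$, and
\[
\partial_t^2w=-Lw,\qquad w(0)=0,\qquad\partial_tw=\cos(t\sqrt L)f .
\]
Let $e_t=|\partial_tw|^2+|\nabla w|^2$ be the energy density. For a scalar or vector function $a$ on $G$, write
\[
\|a\|_{k,t}=\Bigl(\int_G|a|^{2k}e_t\Bigr)^{1/(2k)} .
\]
It suffices to show that $\|W\|_{k,t}\lesssim1$. Throughout the proof $0\le t\le R$, and constants may depend on $k$.

The multipliers $F_t$ and $\partial_tF_t$ are uniformly bounded, so $\|1\|_{k,t}\lesssim1$ by Lemma~\ref{lem:l2}(ii). Moreover $e_0=|f|^2$ and $f^\mu=\zeta_T(\mu)\Kern_\phi^\mu$, with $\Kern_\phi\in\mathcal S(G)$. Plancherel's theorem in $u$ and \eqref{eq:partition} then give
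\begin{equation}\label{eq:initial}
\|x\|_{k,0}\lesssim1,\qquad\|u\|_{k,0}\lesssim R .
\end{equation}

\emph{The energy inequality.} The wave equation implies $\partial_te_t=2\operatorname{Re}\sum_jX_j(\overline{\partial_tw}\,X_jw)$. Let $p$ be a real polynomial on $G$. Integrating by parts, and using $2|\partial_tw||\nabla w|\le e_t$ and H\"older's inequality, we get
\[
\frac{d}{dt}\int_Gp^{2k}e_t\le2k\int_G|p|^{2k-1}|\nabla p|\,e_t\le2k\,\|p\|_{k,t}^{2k-1}\|\nabla p\|_{k,t}.
\]
So, for every $c>0$, the derivative of $(c+\|p\|_{k,t}^{2k})^{1/(2k)}$ is at most $\|\nabla p\|_{k,t}$. Integrating and letting $c\to0$, we obtain
\begin{equation}\label{eq:energy}
\|p\|_{k,t}\le\|p\|_{k,0}+\int_0^t\|\nabla p\|_{k,\tau}\,d\tau .
\end{equation}

\emph{The first layer.} The choice $p=x_j$ in \eqref{eq:energy} gives $\|x\|_{k,t}\lesssim R$. The central frequencies of $\partial_tw$ and $\nabla w$ lie in $T$. Hence Plancherel's theorem in $u$, \eqref{eq:freeze} and Lemma~\ref{lem:l2}(ii) yield, for every $k$,
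\begin{equation}\label{eq:first}
\|N_\eta x\|_{k,t}^{2k}\lesssim\iint|J_\mu x|^{2k}\bigl(|\Kern_{\partial_tF_t}^\mu|^2+|(\nabla\Kern_{F_t})^\mu|^2\bigr)\,dx\,d\mu+\frac{\|x\|_{k,t}^{2k}}{R^{2k}}\lesssim1 .
\end{equation}

\emph{The second layer.} Suppose that a vector $\nu\in\R^{d_2}$, a real matrix $B$ and a number $A\ge1$ satisfy
\[
|\nu|\lesssim1,\qquad B-B^*=J_\nu,\qquad|Bx|\lesssim A|N_\eta x| .
\]
Set $q(x)=\langle Bx,x\rangle/2$ and $p(x,u)=\nu\cdot u+q(x)$. By \eqref{eq:fields},
\[
\nabla p=\tfrac12J_\nu x+\tfrac12(B+B^*)x=Bx .
\]
Also $|q(x)|\lesssim AR\,|N_\eta x|^2$, because $|x|\le R|N_\eta x|$. Thus \eqref{eq:first}, used with $k$ and $2k$, gives $\|\nabla p\|_{k,t}\lesssim A$ and $\|q\|_{k,t}\lesssim AR$. By \eqref{eq:energy} and \eqref{eq:initial},
\[
\|\nu\cdot u\|_{k,t}\le\|q\|_{k,t}+\|q\|_{k,0}+\|\nu\cdot u\|_{k,0}+\int_0^t\|\nabla p\|_{k,\tau}\,d\tau\lesssim AR .
\]
Taking $\nu=\eta$, $B=J_\eta/2$ and $A=1$, we get $\|\eta\cdot u\|_{k,t}\lesssim R$. Taking for $\nu$ a coordinate vector, with $B$ from Lemma~\ref{lem:m}(ii) and $A=m(\eta)$, we get $\|u\|_{k,t}\lesssim R\,m(\eta)$. All four terms of $W$ are now estimated.
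\end{proof}

\section{Groups with second layer of dimension at most $3$}\label{s:conclusion}

We now apply the Cauchy--Schwarz inequality to each piece and add up the results.

\begin{prp}\label{prp:band}
Assume that $d_2\le3$, and let $0<\delta\le1$. If $H\in L^2(\R)$ is even and its Fourier transform $\widehat H$ is supported in $[-R,R]$, then
\[
\|(1+|\cdot|_G)^\delta\,\Kern_{\phi H}\|_1\lesssim_\delta R^{d/2+2\delta}\|H\|_2 .
\]
\end{prp}

\begin{proof}
We may assume $\|H\|_2=1$. By Lemma~\ref{lem:l2}(i) and \eqref{eq:partition}, $\Kern_{\phi H}$ is the sum over all tubes of
\[
K_T=\zeta_T(\vecU)\Kern_{\phi H}=\frac1\pi\int_0^R\widehat H(t)\cos(t\sqrt L)\,\zeta_T(\vecU)\Kern_\phi\,dt .
\]
For $T\in\Tubes_\rho$, let $\eta_T$ be a point where $m$ attains its minimum $m_T$ on the set $\{\mu\in T:|\mu|\ge\rho/2\}$. These sets have bounded overlap and measure $\sim\rho R^{1-d_2}$, so Lemma~\ref{lem:m}(i) gives
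\begin{equation}\label{eq:average}
\sum_{T\in\Tubes_\rho}\rho\,m_T\lesssim R^{d_2-1}\int_{|\mu|\le2\rho}m(\mu)\,d\mu\lesssim(\rho R)^{d_2-1}\log(2R).
\end{equation}

Let $W_T$ be the weight of Proposition~\ref{prp:wave} with $\eta=\eta_T$. That proposition and Lemma~\ref{lem:l2}(iii) show that
\[
\|W_T^kK_T\|_2\lesssim_k\|\widehat H\|_1\lesssim R^{1/2},\qquad\|K_T\|_2\lesssim|T|^{1/2}.
\]
Fix an integer $n\ge(1+d_2)/\delta$. Since $|T|\gtrsim R^{-d_2}$, H\"older's inequality yields
\begin{equation}\label{eq:weighted}
\|W_T^{d+1}K_T\|_2\le\|K_T\|_2^{1-1/n}\,\|W_T^{n(d+1)}K_T\|_2^{1/n}\lesssim R^{\delta/2}|T|^{1/2}.
\end{equation}

Next, use orthonormal coordinates in $u$ with one axis along $\eta_T$. By \eqref{eq:N} and $|\eta_T|\sim\rho$, we have for all $\tau\ge1$
\[
|\{W_T\le\tau\}|\lesssim\frac{\tau^{d_1}}{\det N_{\eta_T}}\cdot\frac{\tau R}{\rho}\cdot(\tau R\,m_T)^{d_2-1}\lesssim\tau^d\,R^{d-2}\rho^{-3}m_T^{d_2-1}.
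\]
Summing over dyadic $\tau$, we find $\|W_T^{-d}\|_2^2\lesssim R^{d-2}\rho^{-3}m_T^{d_2-1}$. Together with \eqref{eq:weighted} and \eqref{eq:tubes}, this gives
\[
\|W_TK_T\|_1\le\|W_T^{-d}\|_2\,\|W_T^{d+1}K_T\|_2\lesssim R^{(d+\delta)/2}\,\frac{(\rho\,m_T)^{(d_2-1)/2}}{(\rho R)^{(d_2+1)/2}} .
\]

Here we use the hypothesis $d_2\le3$. It says both that $(d_2-1)/2\le1$ and that $(d_2+1)/2\ge d_2-1$. As $\rho R\ge1$, it follows from \eqref{eq:tubes} and \eqref{eq:average} that
\[
\sum_{T\in\Tubes_\rho}\|W_TK_T\|_1\lesssim R^{(d+\delta)/2}\sum_{T\in\Tubes_\rho}\frac{1+\rho\,m_T}{(\rho R)^{d_2-1}}\lesssim R^{(d+\delta)/2}\log(2R).
\]
There are $O(\log(2R))$ values of $\rho$, so the sum over all tubes is $O(R^{d/2+\delta})$. Finally, $|x|\le RW_T$ and $|u|\le R\,m_TW_T\lesssim R^2W_T$. Hence $(1+|\cdot|_G)^\delta\lesssim R^\delta W_T$, which completes the proof.
\end{proof}

The two remaining steps are standard.

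\begin{proof}[Proof of Proposition~\ref{prp:l1}]
Choose $\delta\in(0,1]$ with $d/2+2\delta<s$, and let $H(\lambda)=F(\lambda)+F(-\lambda)$. Write $H=\sum_RH_R$, where $\widehat H_R$ is the restriction of $\widehat H$ to $\{|t|\le1\}$ for $R=1$, and to $\{R/2<|t|\le R\}$ for $R=2,4,\dots$. Each $H_R$ is even, and $\|H_R\|_2\lesssim R^{-s}\|F\|_{W_2^s}$. As $s>1/2$, the series $F=\sum_R\phi H_R$ converges uniformly, so $\Kern_F=\sum_R\Kern_{\phi H_R}$ in $L^2(G)$. Now sum the estimates of Proposition~\ref{prp:band}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the Calder\'on--Zygmund theorem in the following form (see \cite[\S I.5]{St}). \emph{Let $c$ be a large constant and $K\in L^1(G)$. If $f\mapsto f*K$ has norm at most $M$ on $L^2(G)$, and
\[
\sup_{y\in G}\int_{|z|_G\ge c|y|_G}|K(y^{-1}z)-K(z)|\,dz\le M,
\]
then this operator is of weak type $(1,1)$ with constant $O(M)$.}

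The operator $L$ is injective. By Lemma~\ref{lem:l2}(iii) and dilation, $F(L)$ is therefore unaffected by changes of $F$ on a null set. In view of \eqref{eq:mh}, we may thus take $F$ continuous and bounded on $(0,\infty)$.

Choose a smooth $\beta$, supported in $[1/2,2]$, with $\sum_{j\in\Z}\beta(2^{-j}\lambda)=1$ for $\lambda>0$, and set $F_j(\lambda)=\beta(\lambda)F(4^j\lambda^2)$. Condition \eqref{eq:mh} does not depend on the cutoff and is preserved by the substitution $\lambda\mapsto\lambda^2$, so $\sup_j\|F_j\|_{W_2^s}<\infty$. Moreover $F(L)=\sum_jF_j(2^{-j}\sqrt L)$ strongly on $L^2(G)$, with uniformly bounded partial sums.

The $j$th term has kernel $K_j(x,u)=2^{jQ}\Kern_{F_j}(2^jx,4^ju)$. We claim that
\[
\int_{|z|_G\ge c|y|_G}|K_j(y^{-1}z)-K_j(z)|\,dz\lesssim\min\bigl\{2^j|y|_G,\,(2^j|y|_G)^{-\delta}\bigr\}.
\]
After rescaling, the first bound follows from $\Kern_{F_j}=h*\Kern_{F_j}$, where $h$ is the Schwartz function from \S\ref{s:calculus}. Indeed $\|h(y^{-1}\cdot)-h\|_1\lesssim|y|_G$, and $\|\Kern_{F_j}\|_1\lesssim1$ by Proposition~\ref{prp:l1}. The second bound follows from the weight in that proposition, since $|z|_G$ and $|y^{-1}z|_G$ are both at least $|y|_G$ on the domain of integration.

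The sum over $j$ of these bounds is bounded uniformly in $y$. So the partial sums are uniformly of weak type $(1,1)$, and their limit $F(L)$ is of weak type $(1,1)$ too. Marcinkiewicz interpolation gives $L^p$-boundedness for $1<p\le2$. Since $F(L)^*=\overline F(L)$, duality gives it for $2<p<\infty$.
\end{proof}

\end{document}
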